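\documentclass[conference,10pt]{IEEEtran}

\usepackage{amssymb,amsmath,amsthm}
\let\labelindent\relax
\usepackage{enumitem}

\newcommand{\nec}{\Box}
\newcommand{\ps}{\Diamond}
\newcommand{\peq}{\preccurlyeq}
\newcommand{\seq}{\succcurlyeq}
\newcommand{\rel}{\sqsubseteq}
\newcommand{\ler}{\sqsupseteq}
\newcommand{\lan}{\mathcal L}
\newcommand{\CS}{\ensuremath{\mathsf{CS4}}}
\newcommand{\GS}{\ensuremath{\mathsf{GS4}}}
\newcommand{\SI}{\ensuremath{\mathsf{S4I}}}
\newcommand{\IS}{\ensuremath{\mathsf{IS4}}}
\newcommand{\ax}[1]{\ensuremath{\mathbf{#1}}}
\newcommand{\rR}{\mathrel R}
\newcommand{\rS}{\mathrel S}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title{A short proof of the finite model property\\ for CS4, GS4 and S4I}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

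\begin{abstract}
Balbiani, Di\'eguez and Fern\'andez-Duque showed that \CS, \GS\ and \SI, three versions of $\sf S4$ over an intuitionistic base, have the finite model property. We give a short, self-contained proof of their theorem. Each finite countermodel is defined directly from the prime theories of the logic, and one truth lemma serves all three. The main simplification concerns \SI, where an infinite shallow model and its quotient by strong bisimulation are replaced by a single construction whose modal steps are defined coordinatewise.
\end{abstract}

\section{Introduction}

Over intuitionistic logic, $\nec$ and $\ps$ are not interdefinable, and a classical modal logic has more than one counterpart. In the \emph{intuitionistic} tradition of Fischer Servi~\cite{FS84} and Simpson~\cite{Simpson94}, $\ps$ distributes over disjunction; in the \emph{constructive} tradition of Wijesekera~\cite{Wij90} and Alechina et al.~\cite{AMPR01}, it need not. For $\sf S4$ these traditions give \IS\ and \CS, respectively. Both logics are interpreted on frames with two preorders, linked by confluence conditions. Identifying worlds can destroy these conditions, which makes finite models hard to obtain.

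Balbiani, Di\'eguez and Fern\'andez-Duque~\cite{BDF21} proved the finite model property for \CS\ and for two relatives of \IS: its G\"odel--Dummett extension \GS, and the logic \SI, in whose frames the two preorders exchange roles. Their proof has three stages. They establish completeness through a canonical model, turn that model into a \emph{shallow} one, whose strict intuitionistic chains have bounded length, and then take a finite quotient by bisimulation. An extended version with McLean~\cite{BDFM24} shortens two of the cases, by relativising the canonical model of \CS\ to a finite set of formulas and by taking the quotient of a \GS\ model directly. For \SI\ it keeps all three stages. To our knowledge these are the simplest proofs available. In related work, Fern\'andez-Duque, McLean and Zenger~\cite{FMZ23} obtain finite models for \SI\ frames in a language with co-implication, and Girlando et al.~\cite{GKMMS23,GKMS26} treat \IS\ by proof search.

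Here we prove the theorem of~\cite{BDF21} in one stage. We pass from prime theories to a finite model without an intermediate model or any theory of bisimulations, and completeness comes out as a consequence.

The new idea is in the case of \SI. Call the intersection of a theory with a fixed finite set of formulas its \emph{label}. A world has to record a chain of theories, and to keep the model finite the labels should increase strictly along this chain. However, a modal step may carry a strict chain to one with repeated labels. In~\cite{BDF21} this is handled inside the modal relation, through auxiliary relations and a sequence of indices, and strictness is restored by separate inductions whenever a chain is built. We instead \emph{require strictness only at the source of a modal step}. Chains can then be related coordinate by coordinate, and a single prefix-preserving map sends them all into a finite set. Downward confluence amounts to cutting two chains at the same place, and forward confluence to extending them.

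The other ingredients have precedents. The arguments on prime theories are those used for \IS~\cite{FS84,Simpson94} and for positive modal logic~\cite{Dunn95,CJ97}. Counting only label-changing steps, using sequences of theories for \SI, and closing the modal relation transitively all appear in~\cite{BDF21}. Our \emph{profiles} are explicit names for bisimulation types of finite depth, as counted in~\cite{BBDF20,BDF21}. Our \CS\ model is a small variant of the relativised model of~\cite{BDFM24}, with worlds in the style of~\cite{AMPR01}, and our \GS\ model is in essence the quotient of~\cite{BDFM24}. In these two cases the saving is in the supporting machinery. No result of the cited papers is assumed.

\paragraph*{Layout}
Sections~\ref{secBasic} and~\ref{secSound} define the logics and check soundness. Sections~\ref{secPrime}--\ref{secProfile} provide the common tools: prime theories, the truth lemma and profiles. The three finite models are given in Sections~\ref{secCS4}--\ref{secS4I}, and their sizes are estimated in Section~\ref{secConc}.

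\section{Syntax and Semantics}\label{secBasic}

We use the logics and frames of~\cite{BDF21}. The set $\lan$ of formulas is generated from countably many variables and $\bot$ by $\wedge,\vee,\to,\ps,\nec$.

\subsection{Deductive Calculi}

\begin{defn}
The axioms of \CS\ are the substitution instances of intuitionistic tautologies and the schemes
\[
\begin{array}{ll@{\qquad}ll}
\ax{K}_\nec & \multicolumn{3}{l}{\nec(\alpha\to\beta)\to(\nec\alpha\to\nec\beta)}\\
\ax{K}_\ps & \multicolumn{3}{l}{\nec(\alpha\to\beta)\to(\ps\alpha\to\ps\beta)}\\
\ax{T}_\nec & \nec\alpha\to\alpha & \ax{T}_\ps & \alpha\to\ps\alpha\\
\ax{4}_\nec & \nec\alpha\to\nec\nec\alpha & \ax{4}_\ps & \ps\ps\alpha\to\ps\alpha.
\end{array}
\]
Its rules are modus ponens and necessitation (from $\alpha$ infer $\nec\alpha$). With the further schemes
\[
\begin{array}{ll}
\ax{DP} & \ps(\alpha\vee\beta)\to\ps\alpha\vee\ps\beta\\
\ax{N} & \ps\bot\to\bot\\
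\ax{FS} & (\ps\alpha\to\nec\beta)\to\nec(\alpha\to\beta)\\
\ax{GD} & (\alpha\to\beta)\vee(\beta\to\alpha)\\
\ax{CD} & \nec(\alpha\vee\beta)\to\nec\alpha\vee\ps\beta,
\end{array}
\]
we set
\begin{align*}
\GS&=\CS+\ax{DP}+\ax{N}+\ax{FS}+\ax{GD},\\
\SI&=\CS+\ax{DP}+\ax{N}+\ax{CD}.
\end{align*}
\end{defn}

Throughout, $\Lambda$ is one of these three logics. By necessitation and the $\ax K$ axioms, both modalities are monotone: if $\Lambda$ derives $\alpha\to\beta$, it derives $\nec\alpha\to\nec\beta$ and $\ps\alpha\to\ps\beta$.

\subsection{Semantics}

A \emph{frame} $(X,X^\bot,\peq,\rel)$ consists of two preorders on a set $X$ and a set $X^\bot\subseteq X$ of \emph{fallible} worlds that is upward closed under both. It is \emph{infallible} if $X^\bot=\varnothing$, and \emph{locally linear} if any two $\peq$-successors of a world are $\peq$-comparable. A \emph{model} also assigns to each variable $p$ a $\peq$-upward closed set $V(p)\supseteq X^\bot$. We put $x\models p$ iff $x\in V(p)$, and $x\models\bot$ iff $x\in X^\bot$. The connectives $\wedge,\vee$ are evaluated pointwise, and
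\begin{itemize}
\item $x\models\alpha\to\beta$ iff every $y\seq x$ satisfying $\alpha$ satisfies $\beta$;
\item $x\models\nec\alpha$ iff $z\models\alpha$ whenever $x\peq y\rel z$;
\item $x\models\ps\alpha$ iff every $y\seq x$ has some $z\ler y$ with $z\models\alpha$.
\end{itemize}
By induction on formulas, truth persists upward along $\peq$ and fallible worlds satisfy every formula. A formula is \emph{valid} on a frame if it holds at all worlds of all models on that frame.

\begin{defn}
A relation $S$ on a preordered set $(X,\peq)$ is
\begin{enumerate}
\item \emph{forward confluent} if $x\peq x'$ and $x\rS y$ imply $x'\rS y'$ for some $y'\seq y$;
\item \emph{backward confluent} if $x\rS y\peq y'$ implies $x'\rS y'$ for some $x'\seq x$;
\item \emph{downward confluent} if $x\peq x'\rS y'$ implies $x\rS y$ for some $y\peq y'$.
\end{enumerate}
\end{defn}

Each property passes from $S$ to its reflexive transitive closure $S^*$. Indeed, we can apply it to a sequence of $S$-steps one step at a time, starting from the last step for backward confluence and from the first step otherwise.

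\begin{defn}
A frame is
\begin{enumerate}
\item a \CS\ frame if $\rel$ is backward confluent;
\item a \GS\ frame if it is infallible and locally linear, and $\rel$ is forward and backward confluent;
\item an \SI\ frame if it is infallible, and $\rel$ is forward and downward confluent.
\end{enumerate}
The logic $\Lambda$ has the \emph{finite model property} if its theorems are exactly the formulas valid on all finite $\Lambda$ frames.
\end{defn}

\section{Soundness}\label{secSound}

\begin{prop}\label{propSound}
Every theorem of $\Lambda$ is valid on every $\Lambda$ frame.
\end{prop}

\begin{proof}
The rules, the intuitionistic tautologies and the axioms $\ax K_\nec,\ax K_\ps,\ax T_\nec,\ax T_\ps,\ax 4_\ps$ are checked directly from the truth clauses, on any frame. For $\ax 4_\nec$, let $x\models\nec\alpha$ and $x\peq y\rel z\peq y'\rel z'$. Backward confluence gives $x\peq t\rel z'$ for some $t$, and downward confluence gives $y\rel t\peq z'$ for some $t$. In either case $z'\models\alpha$.

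By persistence, on a forward confluent frame $\ps\alpha$ holds at $x$ iff $\alpha$ holds at some $y\ler x$. Likewise, on a downward confluent frame $\nec\alpha$ holds at $x$ iff $\alpha$ holds at all $y\ler x$. So \ax{DP}, \ax N and \ax{CD} are valid on the relevant frames for the same reasons as in classical modal logic.

On a \GS\ frame, let $x\models\ps\alpha\to\nec\beta$ and $x\peq y\rel z\peq z'$ with $z'\models\alpha$. Choose $y'\seq y$ with $y'\rel z'$. Then $y'\models\ps\alpha$, so $y'\models\nec\beta$ and $z'\models\beta$. This proves \ax{FS}. Finally, a failure of \ax{GD} at $x$ would give two incomparable $\peq$-successors of $x$.
\end{proof}

\section{Prime Theories}\label{secPrime}

Write $\Gamma\vdash\Delta$ if $\Lambda$ derives $\bigwedge\Gamma'\to\bigvee\Delta'$ for some finite $\Gamma'\subseteq\Gamma$ and $\Delta'\subseteq\Delta$, where $\bigwedge\varnothing=\bot\to\bot$ and $\bigvee\varnothing=\bot$. By a \emph{theory} we mean a set $w\subseteq\lan$ that contains every $\alpha$ with $w\vdash\alpha$, and contains $\alpha$ or $\beta$ whenever it contains $\alpha\vee\beta$. Let $W$ be the set of \emph{proper} theories, those omitting $\bot$. The only other theory is $\lan$. We put
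\[w^\nec=\{\alpha:\nec\alpha\in w\},\qquad w^\ps=\{\alpha:\ps\alpha\in w\}.\]

\begin{lem}\label{lemLind}
If $\Gamma\nvdash\Delta$, then some $w\in W$ includes $\Gamma$ and is disjoint from $\Delta$.
\end{lem}

\begin{proof}
By Zorn's lemma, take $w\supseteq\Gamma$ maximal with $w\nvdash\Delta$. It is deductively closed and omits $\bot$ and all members of $\Delta$. If $\alpha,\beta\notin w$, then $w,\alpha\vdash\Delta$ and $w,\beta\vdash\Delta$, so $\alpha\vee\beta\notin w$.
\end{proof}

\begin{lem}\label{lemBasic}
Let $w$ be a theory.
\begin{enumerate}[label=(\alph*)]
\item If $w^\nec\vdash\alpha$, then $\nec\alpha\in w$.
\item If $w^\nec,\alpha\vdash\beta$ and $\ps\alpha\in w$, then $\ps\beta\in w$.
\item If $\alpha\to\beta\notin w$, then some $v\in W$ with $v\supseteq w$ contains $\alpha$ and omits $\beta$.
\item If $\nec\alpha\notin w$, then some $u\in W$ with $u\supseteq w^\nec$ omits $\alpha$.
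\end{enumerate}
\end{lem}

\begin{proof}
Item (a) follows from necessitation and $\ax K_\nec$. For (b), apply (a) to $\alpha\to\beta$ and use $\ax K_\ps$. For (c) and (d), apply Lemma~\ref{lemLind} to $w,\alpha\nvdash\beta$ and to $w^\nec\nvdash\alpha$, respectively.
\end{proof}

In the rest of this section, $\Lambda$ is \GS\ or \SI. For $w,v\in W$, define
\[w\rR v\iff w^\nec\subseteq v\subseteq w^\ps.\]
For $w\in W$, the set $\lan\setminus w$ is closed under finite disjunctions, including the empty one. By \ax{DP} and \ax N, so is $\lan\setminus w^\ps$.

\begin{lem}\label{lemR}
Let $w,u\in W$.
\begin{enumerate}[label=(\alph*)]
\item If $\Gamma\subseteq w^\ps$ is a singleton or a theory, then $w\rR v$ for some $v\supseteq\Gamma$.
\item In \GS, if $w^\nec\subseteq u$, then $v\rR u$ for some $v\supseteq w$.
\item In \SI, if $w^\nec\subseteq u$, then $w\rR v$ for some $v\subseteq u$.
\end{enumerate}
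\end{lem}

\begin{proof}
In each case we show that a sequent is underivable, and Lemma~\ref{lemLind} then supplies $v$.

(a) Suppose that $w^\nec,\Gamma\vdash\lan\setminus w^\ps$. Then $w^\nec,\alpha\vdash\beta$ for some $\alpha\in\Gamma$ and $\beta\notin w^\ps$. This contradicts Lemma~\ref{lemBasic}(b).

(b) Suppose that $w,\{\ps\alpha:\alpha\in u\}\vdash\{\nec\beta:\beta\notin u\}$. By monotonicity of the modalities, $\ps\alpha\to\nec\beta\in w$ for a single $\alpha\in u$ and a single $\beta\notin u$. By \ax{FS}, $\alpha\to\beta\in w^\nec\subseteq u$, which is impossible.

(c) Suppose that $w^\nec\vdash(\lan\setminus u)\cup(\lan\setminus w^\ps)$. Then $w^\nec\vdash\alpha\vee\beta$ for some $\alpha\notin u$ and $\beta\notin w^\ps$. By Lemma~\ref{lemBasic}(a) and \ax{CD}, either $\alpha\in w^\nec\subseteq u$ or $\beta\in w^\ps$, a contradiction.
\end{proof}

\begin{lem}\label{lemConf}
The relation $R$ is forward confluent on $(W,\subseteq)$. In \SI\ it is also downward confluent. In \GS\ it is also backward confluent, and $(W,\subseteq)$ is locally linear.
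\end{lem}

\begin{proof}
If $w\subseteq w'$ and $w\rR v$, then $v\subseteq(w')^\ps$, and Lemma~\ref{lemR}(a) gives forward confluence. If $w\rR v\subseteq u$ or $w\subseteq w'\rR u$, then $w^\nec\subseteq u$, so items (b) and (c) of that lemma give backward and downward confluence, respectively. For local linearity, suppose that $u,v\supseteq w$, $\alpha\in u\setminus v$ and $\beta\in v\setminus u$. Then $w$ contains neither $\alpha\to\beta$ nor $\beta\to\alpha$, against \ax{GD}.
\end{proof}

\section{$\Sigma$-labelled Frames}\label{secLabel}

From now on, fix a formula $\varphi$ that is not derivable in $\Lambda$. In view of Proposition~\ref{propSound}, our task is to falsify it on a finite $\Lambda$ frame. Let $\Sigma$ consist of the subformulas of $\varphi$ and of $\nec\bot$, and let $n=|\Sigma|$. The \emph{label} of a theory $w$ is $\ell(w)=w\cap\Sigma$.

\begin{defn}
A \emph{$\Sigma$-labelled frame} $(X,\peq,S,\lambda)$ consists of a preordered set, a relation $S$ on it, and a map $\lambda$ from $X$ to labels whose range includes $\ell(w)$ for all $w\in W$. We require the following, for all $x,y\in X$ and all formulas $\alpha\to\beta$, $\nec\alpha$, $\ps\alpha$ that belong to $\Sigma$.
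\begin{enumerate}[label=(L\arabic*),leftmargin=*]
\item If $x\peq y$, then $\lambda(x)\subseteq\lambda(y)$.
\item If $\alpha\to\beta\notin\lambda(x)$, there is $z\seq x$ with $\alpha\in\lambda(z)$ and $\beta\notin\lambda(z)$.
\item If $\nec\alpha\in\lambda(x)$ and $x\rS y$, then $\nec\alpha\in\lambda(y)$.
\item If $\nec\alpha\notin\lambda(x)$, there are $x',z$ with $x\peq x'\rS z$ and $\alpha\notin\lambda(z)$.
\item If $\ps\alpha\in\lambda(x)$, there is $z$ with $x\rS z$ and $\alpha\in\lambda(z)$.
\item If $\ps\alpha\notin\lambda(x)$, there is $x'\seq x$ such that $\ps\alpha\notin\lambda(z)$ whenever $x'\mathrel{S^*}z$.
\end{enumerate}
\end{defn}

\begin{lem}[Truth Lemma]\label{lemTruth}
Given a $\Sigma$-labelled frame, let ${\rel}=S^*$, $X^\bot=\{x:\bot\in\lambda(x)\}$ and $V(p)=X^\bot\cup\{x:p\in\lambda(x)\}$. This defines a model in which, for all $x\in X$ and $\gamma\in\Sigma$,
\[x\models\gamma\iff\gamma\in\lambda(x).\]
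The model falsifies $\varphi$, and $\rel$ has every confluence property that $S$ has.
\end{lem}

\begin{proof}
By (L1), $X^\bot$ and $V(p)$ are upward closed under $\peq$. A label contains $\bot$ iff it contains $\nec\bot$, so by (L3), $X^\bot$ is also upward closed under $\rel$. Thus we have a model.

The equivalence is proved by induction on $\gamma$. The cases of variables, $\bot$, $\wedge$ and $\vee$ hold because labels come from theories. For $\alpha\to\beta$, use (L1) and modus ponens in one direction and (L2) in the other. If $\nec\alpha\in\lambda(x)$ and $x\peq y\rel z$, then $\nec\alpha\in\lambda(z)$ by (L1) and (L3), so $\alpha\in\lambda(z)$ by $\ax T_\nec$. If $\nec\alpha\notin\lambda(x)$, then (L4) refutes $\nec\alpha$ at $x$. If $\ps\alpha\in\lambda(x)$, then by (L1) and (L5) every $y\seq x$ has a $\rel$-successor satisfying $\alpha$. If $\ps\alpha\notin\lambda(x)$, then by $\ax T_\ps$ the world $x'$ of (L6) has none.

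By Lemma~\ref{lemLind}, some $w\in W$ omits $\varphi$, and $\varphi$ fails at any world labelled $\ell(w)$. The claim on confluence was noted in Section~\ref{secBasic}.
\end{proof}

For \GS\ and \SI, two of the conditions will be automatic.

\begin{lem}\label{lemAuto}
Suppose that whenever $x\rS y$, there are $w\rR v$ with $\lambda(x)=\ell(w)$ and $\lambda(y)=\ell(v)$. Then (L3) and (L6) hold.
\end{lem}

\begin{proof}
Let $w\rR v$. If $\nec\alpha\in w$, then $\nec\alpha\in w^\nec\subseteq v$ by $\ax 4_\nec$. If $\ps\alpha\in v$, then $\ps\ps\alpha\in w$, so $\ps\alpha\in w$ by $\ax 4_\ps$. The first fact gives (L3), and the second gives (L6) with $x'=x$.
\end{proof}

\section{Profiles}\label{secProfile}

For $w,v\in W$, write $w<v$ if $w\subseteq v$ and $\ell(w)\neq\ell(v)$.

\begin{defn}
The \emph{profile} of $w\in W$ is defined, by recursion on $|\Sigma\setminus\ell(w)|$, as
\[\tau(w)=\bigl(\ell(w),\ \{\tau(v):w<v\}\bigr).\]
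\end{defn}

\begin{lem}\label{lemFinite}
There are finitely many profiles.
\end{lem}

\begin{proof}
Let $N_k$ be the number of profiles $\tau(w)$ with $|\Sigma\setminus\ell(w)|\leq k$. Then $N_0=0$, since $\bot\notin w$, and $N_{k+1}\leq 2^n\cdot 2^{N_k}$. The total number is $N_n$.
\end{proof}

\section{The finite model property for \CS}\label{secCS4}

Let $\Lambda=\CS$. Here labels suffice, provided that a world may also carry one diamond formula which is to remain false along modal steps.

\begin{defn}
Let $X$ be the set of pairs $(t,B)$, where $t$ is the label of a theory, possibly improper, and $B\subseteq\Sigma\setminus t$ is empty or of the form $\{\ps\beta\}$. Put $\lambda(t,B)=t$, and let
\begin{itemize}
\item $(t,B)\peq(t',B')$ iff $t\subseteq t'$;
\item $(t,B)\rS(t',B')$ iff $B\subseteq B'$ and every formula $\nec\alpha\in t$ belongs to $t'$.
\end{itemize}
\end{defn}

\begin{lem}\label{lemCS4}
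This is a finite $\Sigma$-labelled frame, and $S$ is backward confluent.
\end{lem}

\begin{proof}
Finiteness, (L1) and (L3) are clear, and every label occurs. Fix $x=(t,B)$ with $t=\ell(w)$. By $\ax 4_\nec$, any theory including $w^\nec$ contains every formula $\nec\alpha\in t$.

For (L2), take $z=(\ell(v),\varnothing)$ with $v$ from Lemma~\ref{lemBasic}(c). For (L4), take $x'=(t,\varnothing)$ and $z=(\ell(u),\varnothing)$ with $u$ from Lemma~\ref{lemBasic}(d). For (L6), take $x'=(t,\{\ps\alpha\})$; the second component persists along $S$ and is always disjoint from the first.

For (L5), let $\ps\alpha\in t$. If $B=\varnothing$, take $z=(\Sigma,\varnothing)$. If $B=\{\ps\beta\}$, then $\ps\ps\beta\notin w$ by $\ax 4_\ps$, so $w^\nec,\alpha\nvdash\ps\beta$ by Lemma~\ref{lemBasic}(b). Take $z=(\ell(v),B)$, where $v$ includes $w^\nec\cup\{\alpha\}$ and omits $\ps\beta$.

Finally, if $x\rS y\peq y'$, then $x\peq(t,\varnothing)\rS y'$.
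\end{proof}

Lemmas~\ref{lemTruth} and~\ref{lemCS4} falsify $\varphi$ on a finite \CS\ frame, which proves the first part of the theorem.

\begin{thm}\label{thmCS4}
\CS\ has the finite model property.
\end{thm}

\section{The finite model property for \GS}\label{secGS4}

Let $\Lambda=\GS$. The worlds are now the profiles themselves.

\begin{defn}
Let $X=\{\tau(w):w\in W\}$, and let $\lambda(x)$ be the first component of $x$. Put $x\peq y$ iff $y=x$ or $y$ belongs to the second component of $x$. Let
\[S=\{(\tau(w),\tau(v)):w\rR v\}.\]
\end{defn}

\begin{lem}\label{lemUp}
For all $w\in W$ and $y\in X$, we have $\tau(w)\peq y$ iff $y=\tau(v)$ for some $v\supseteq w$.
\end{lem}

\begin{proof}
The only case not covered by the definitions is that of $v\supseteq w$ with $\ell(v)=\ell(w)$. We show that then $\tau(v)=\tau(w)$. Clearly $v<u$ implies $w<u$. Conversely, let $w<u$. As $\ell(u)\not\subseteq\ell(v)$, local linearity gives $v\subseteq u$, and so $v<u$.
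\end{proof}

\begin{lem}\label{lemGS4}
This is a finite, locally linear $\Sigma$-labelled frame, and $S$ is forward and backward confluent.
\end{lem}

\begin{proof}
The set $X$ is finite by Lemma~\ref{lemFinite}, and every $\ell(w)$ with $w\in W$ occurs as a label. By Lemma~\ref{lemUp}, $\peq$ inherits transitivity, local linearity and (L1) from $(W,\subseteq)$.

Let $w\rR v$. Any $x'\seq\tau(w)$ is $\tau(w')$ for some $w'\supseteq w$. Lemma~\ref{lemConf} gives $v'\supseteq v$ with $w'\rR v'$, and then $x'\rS\tau(v')\seq\tau(v)$. Similarly, any $y'\seq\tau(v)$ is $\tau(v')$ for some $v'\supseteq v$. Lemma~\ref{lemConf} gives $w'\supseteq w$ with $w'\rR v'$, and then $\tau(w)\peq\tau(w')\rS y'$. This proves both confluence properties.

Lemma~\ref{lemAuto} gives (L3) and (L6). The witnesses for (L2), (L4) and (L5) at $\tau(w)$ are the profiles of the theories supplied, respectively, by Lemma~\ref{lemBasic}(c), by Lemma~\ref{lemBasic}(d) followed by Lemma~\ref{lemR}(b), and by Lemma~\ref{lemR}(a).
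\end{proof}

No label in this frame contains $\bot$, so Lemma~\ref{lemTruth} falsifies $\varphi$ on a finite \GS\ frame.

\begin{thm}\label{thmGS4}
\GS\ has the finite model property.
\end{thm}

\section{The finite model property for \SI}\label{secS4I}

Let $\Lambda=\SI$. Downward confluence concerns what lies below a world, whereas a profile describes only what lies above. We therefore use sequences of profiles. All sequences, including prefixes, are finite and nonempty.

\begin{defn}
A \emph{path} is a sequence $c=(w_0,\dots,w_k)$ in $W$ with $w_0\subseteq\dots\subseteq w_k$. It is \emph{strict} if $w_0<\dots<w_k$. Its \emph{code} $[c]$ is obtained by deleting each $w_i$ with $i>0$ and $\ell(w_i)=\ell(w_{i-1})$, and replacing the remaining entries by their profiles.

Let $X$ be the set of codes, with $x\peq y$ iff $x$ is a prefix of $y$. Let $\lambda(x)$ be the first component of the last profile in $x$.
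\end{defn}

Thus $\lambda([c])=\ell(w_k)$, and the code of a prefix of $c$ is a prefix of $[c]$. The entries that survive the deletion form a strict path, so every world is the code of a strict path. Strict paths have at most $n$ entries, so $X$ is finite by Lemma~\ref{lemFinite}.

\begin{lem}\label{lemLift}
Let $c$ be a strict path. Every $x\peq[c]$ is the code of a prefix of $c$, and every $x\seq[c]$ is the code of a strict path extending $c$.
\end{lem}

\begin{proof}
Write $c=(w_0,\dots,w_k)$. Then $[c]=(\tau(w_0),\dots,\tau(w_k))$, which gives the first claim. For the second, write $x=(\tau(u_0),\dots,\tau(u_m))$ with $u_0<\dots<u_m$, so that $\tau(w_k)=\tau(u_k)$. Whenever $k\leq i<m$ and $\tau(w_i)=\tau(u_i)$, the profile $\tau(u_{i+1})$ belongs to the second component of $\tau(w_i)$. Hence we can choose $w_{i+1}>w_i$ with $\tau(w_{i+1})=\tau(u_{i+1})$, and continue up to $w_m$.
\end{proof}

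\begin{defn}
For paths $c=(w_0,\dots,w_k)$ and $d=(v_0,\dots,v_k)$ of the same length, write $c\rR d$ if $w_i\rR v_i$ for all $i$. Let
\[S=\{([c],[d]):c\text{ is strict and }c\rR d\}.\]
\end{defn}

The path $d$ need not be strict. An $S$-step thus comes from a ladder
\[
\begin{array}{ccccccc}
w_0&<&w_1&<&\cdots&<&w_k\\
{\scriptstyle R}{\downarrow}&&{\scriptstyle R}{\downarrow}&&&&{\scriptstyle R}{\downarrow}\\
v_0&\subseteq&v_1&\subseteq&\cdots&\subseteq&v_k.
\end{array}
\]

\begin{lem}\label{lemS4IConf}
The relation $S$ is forward and downward confluent.
\end{lem}

\begin{proof}
Let $c$ be strict and $c\rR d$.

If $x\seq[c]$, then $x=[c']$ for a strict path $c'$ extending $c$, by Lemma~\ref{lemLift}. Using forward confluence of $R$ once for each new entry, extend $d$ to a path $d'$ with $c'\rR d'$. Then $x\rS[d']\seq[d]$.

If $x\peq[c]$, then $x=[c']$ for a prefix $c'$ of $c$, which is strict. Let $d'$ be the prefix of $d$ of the same length. Then $x\rS[d']\peq[d]$.
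\end{proof}

\begin{lem}\label{lemS4I}
$(X,\peq,S,\lambda)$ is a $\Sigma$-labelled frame.
\end{lem}

\begin{proof}
One-entry paths show that every $\ell(w)$ with $w\in W$ occurs as a label. Labels increase along paths, which gives (L1). Lemma~\ref{lemAuto}, applied to the last rung of each ladder, gives (L3) and (L6).

Now let $x=[c]$, where $c$ is strict and ends in $w$. If $v\supseteq w$, then appending $v$ to $c$ gives a path whose code lies above $x$ and has label $\ell(v)$. So (L2) follows from Lemma~\ref{lemBasic}(c).

If $w\rR v$, then downward confluence of $R$, applied along $c$ from right to left, gives a path $d$ ending in $v$ with $c\rR d$. Thus $x\rS[d]$ and $\lambda([d])=\ell(v)$. So (L5) follows from Lemma~\ref{lemR}(a). So does (L4), with $x'=x$, from Lemma~\ref{lemBasic}(d) followed by Lemma~\ref{lemR}(c).
\end{proof}

Again no label contains $\bot$. By Lemmas~\ref{lemTruth}, \ref{lemS4IConf} and~\ref{lemS4I}, $\varphi$ fails on a finite \SI\ frame.

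\begin{thm}\label{thmS4I}
\SI\ has the finite model property.
\end{thm}

\section{Concluding remarks}\label{secConc}

Theorems~\ref{thmCS4}, \ref{thmGS4} and~\ref{thmS4I} make up the theorem of~\cite{BDF21}. Together with Proposition~\ref{propSound}, they also show that each logic is sound and complete for the class of all its frames.

The models have computable size, so the three logics are decidable. The \CS\ model has at most $(n+1)2^n$ worlds. In the \GS\ model, the worlds above $x$ form a chain with strictly increasing labels, and these labels determine $x$, by induction from the top. Such a chain of labels is in turn determined by the number of its members that omit each formula of $\Sigma$, so there are at most $(n+1)^n$ worlds. The \SI\ model has at most $(N_n+1)^n$ worlds, with $N_n$ as in Lemma~\ref{lemFinite}. As in~\cite{BDF21,BDFM24}, this last bound is not elementary.

The argument does not cover \IS. Lemma~\ref{lemUp} depends on local linearity. Its substitute, Lemma~\ref{lemLift}, applies only to strict paths, and backward confluence would call for it at the target of a modal step, which is where we have given up strictness.

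\end{document}
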